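\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\irr#1{{\rm Irr}(#1)}
\def\Op#1{{\bf O}_p(#1)}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\GaL{\Gamma{\rm L}}
\def\F{{\mathbb F}}
\def\C{{\mathcal C}}
\def\eps{\varepsilon}

\begin{document}

\title{Camina pairs that are not $p$-solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each power $q$ of a prime $p$, we construct a Camina pair $(G,N)$ in which $N$ is a $p$-group and $G/\Op G \cong \SL_2(q)$. We then characterize the nonsolvable groups that arise as $G/\Op G$ for a Camina pair with $N$ a $p$-group, and all the groups that arise as $G/\Op G$ when $G$ has a Gagola character.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct Camina pairs with a prescribed quotient. Every group considered is finite. Given a normal subgroup $N$ with $1<N<G$, one calls $(G,N)$ a {\it Camina pair} when each coset $gN\ne N$ lies in a single conjugacy class of $G$. An irreducible character that is nonzero on exactly two conjugacy classes is a {\it Gagola character}. If $|G|>2$ and $G$ has such a character, then $G$ has a unique minimal normal subgroup $N$, this subgroup is an elementary abelian $p$-group, $(G,N)$ is a Camina pair, and $G$ is transitive on the nonprincipal characters of $N$ (see \cite{gagola} and \cite{ChMc}).

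By Theorem 2 of \cite{camina}, a Camina pair comes from a Frobenius group unless $N$ or $G/N$ has prime power order. We are concerned with the case where $N$ is a $p$-group, and we ask which groups can be $G/\Op G$. Most known examples are $p$-closed, which means that this quotient is a $p'$-group. These include nonsolvable ones \cite{GGLMNT}. Gagola \cite{gagola} gave examples that are not $p$-closed for $p=2$ and $p=3$, and Lewis \cite{lewis} gave a solvable one for every prime $p$.

Much less is known beyond the solvable case. Arad, Mann, Muzychuk and Pech proved that if $G$ is nonsolvable and not a Frobenius group, then the solvable residual of $G/\Op G$ is $\SL_2(p^e)$, or $\SL_2(5)$ or $\SL_2(13)$ with $p=3$, or $\SL_2(5)$ with $p\ge 7$ (Theorem 1.3 of \cite{nonsolv}). They found one example, with $p=5$ and quotient $\SL_2(5)$, and Jensen and Lewis \cite{JeLe} recently found a second with the same prime and the same quotient. We know of no other example in the literature that is not $p$-solvable. Our first result supplies infinitely many for each prime.

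\begin{theorem}\label{one}
Let $q$ be a power of a prime $p$. Then there is a Camina pair $(G,N)$ such that $N$ is elementary abelian of order $q^2$, $G/\Op G\cong \SL_2(q)$, and $G$ has a Gagola character. In particular, $G$ is not $p$-closed, and it is not $p$-solvable when $q\ge 4$.
\end{theorem}

To go further, we keep track of the action on $N$. Let $M\ne 0$ be a finite vector space over $\F_p$, and let $H\le \GL(M)$ be irreducible. We say that a Camina pair $(G,N)$ {\it affords} $(H,M)$ if $N$ is an elementary abelian $p$-group, $C_G(N)=\Op G$, and $\irr N$ can be identified with $M$ so that $G$ induces $H$ on it. Thus $G/\Op G\cong H$. If $(G,N)$ is any Camina pair with $N$ a $p$-group and $N/N_0$ is a chief factor of $G$, then $(G/N_0,N/N_0)$ affords an irreducible group isomorphic to $G/\Op G$, so nothing is lost by this point of view. Two necessary conditions on the stabilizers $H_x$ are standard (see Lemma \ref{chars}):
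\begin{enumerate}
\item[(C1)] $H_x$ is a $p$-group for all nonzero $x\in M$;
\item[(C2)] $|H_x||H_y|$ is a square for all nonzero $x,y\in M$.
\end{enumerate}
For groups with a Gagola character, (C1) was observed in \cite{gagola}. We show that it is the only restriction.

\begin{theorem}\label{two}
Let $H\le\GL(M)$ be transitive on the nonzero vectors. Then $(H,M)$ is afforded by a Camina pair $(G,N)$ in which $G$ has a Gagola character if and only if the stabilizer of a nonzero vector is a $p$-group.
\end{theorem}

For instance, $H=\GaL_1(p^{p^a})$ gives solvable examples in which a Sylow $p$-subgroup of $G/\Op G$ has any prescribed order $p^a$; in \cite{lewis} this order is $p$. For general Camina pairs there is a further obstruction when $p$ is odd. The next theorem covers every nonsolvable $H$, since nonsolvable groups have even order.

\begin{theorem}\label{three}
Let $H\le \GL(M)$ be irreducible.
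\begin{enumerate}
\item[(a)] Suppose $p$ is odd and $|H|$ is even. Then $(H,M)$ is afforded by a Camina pair if and only if $H_x$ is a Sylow $p$-subgroup of $H$ for every nonzero $x\in M$.
\item[(b)] Suppose $p=2$ and $H$ is nonsolvable. Then $(H,M)$ is afforded by a Camina pair if and only if {\rm (C1)} and {\rm (C2)} hold and the solvable residual of $H$ is $\SL_2(2^e)$ for some $e\ge2$.
\end{enumerate}
\end{theorem}

The groups in (a) of order divisible by $p$ are listed in Lemma \ref{list}. The two parts really differ. The groups $\SL_2(4)\times C_7$ on $\F_{64}^2$ and $\SL_2(9)\times C_7$ on $\F_{729}^2$ both satisfy (C1) and (C2), and both have regular orbits. The first is afforded and the second is not. It also follows that every group on the list of \cite{nonsolv} occurs, and that a nonsolvable $G$ which is not $p$-closed is never $p$-solvable, as Lewis and Pacifici suggested in \cite{LePa} (see Corollary \ref{last}).

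We do not settle every solvable case. What remains open is the case where $H$ is solvable, $p=2$ or $|H|$ is odd, and (C1) and (C2) hold but the stabilizers are not all Sylow subgroups. This case does not arise for groups with a Gagola character.

The use of regular affine actions to produce fully ramified characters comes from Etingof and Gelaki \cite{EtGe}; see also \cite{BeGi}. Our task is to do this for all the nonprincipal characters of $N$ at once. Lemma \ref{cyclic} extends the twisting idea of \cite{lewis}, and Lemma \ref{linear} is a form of the linearization trick from ring theory. The proof of Theorem \ref{one} is elementary. The other two theorems depend on the classification of finite simple groups through the results that we quote.

\section{Construction}\label{sec 2}

We write $k=\F_p$. Modules are finite dimensional, groups act on the left, and $M^\#=M\setminus\{0\}$. The set of irreducible characters of $G$ lying over $\lambda$ is $\irr{G\mid\lambda}$. We start with a known criterion.

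\begin{lemma}\label{chars}
Let $N$ be an elementary abelian normal $p$-subgroup of $G$ with $1<N<G$. Then $(G,N)$ is a Camina pair if and only if $|\irr{G\mid\lambda}|=1$ for every nonprincipal $\lambda\in\irr N$. In that case, the stabilizer $G_\lambda$ is a $p$-group, and the unique $\theta\in\irr{G_\lambda\mid\lambda}$ vanishes off $N$ and satisfies $\theta(1)^2=|G_\lambda:N|$. If in addition $G$ is transitive on the nonprincipal characters of $N$, then $G$ has a Gagola character.
\end{lemma}

\begin{proof}
The pair is a Camina pair exactly when every irreducible character whose kernel does not contain $N$ vanishes off $N$ (see Lemma 2.1 of \cite{LePa}). If $\chi$ is the only character over $\lambda$, then $\lambda^G$ is a multiple of $\chi$, so $\chi$ vanishes off $N$. Conversely, two characters over $\lambda$ have proportional restrictions to $N$, so they are equal if both vanish off $N$.

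Now let $(G,N)$ be a Camina pair. If $g\in G_\lambda$ has prime order different from $p$, then $g$ centralizes some $n\in N\setminus\{1\}$, and $g$ and $gn$ have different orders. This is impossible, so $G_\lambda$ is a $p$-group. By the Clifford correspondence $\theta$ is unique, so $\lambda^{G_\lambda}=\theta(1)\theta$, which gives the claims about $\theta$. In the transitive case, $N$ consists of two classes, and $\chi_N$ is a multiple of the sum of the nonprincipal characters of $N$. This sum has no zeros, so $\chi$ is a Gagola character.
\end{proof}

When $N$ is minimal normal, this shows that $C_G(N)=\Op G$. Since $|G_\lambda:N|=|\Op G:N||H_\lambda|$, it also gives (C1) and (C2).

A {\it system} is a triple $(\Gamma,M,X)$, where $M$ is a $k\Gamma$-module and $X\subseteq M^\#$ is $\Gamma$-invariant. We say that $(\Gamma',M',X')$ {\it covers} $(\Gamma,M,X)$ if there are an epimorphism $\Gamma'\to\Gamma$ whose kernel is a $p$-group and a compatible linear surjection $M'\to M$, such that $X'$ is the preimage of $X$ and the preimage of each $\Gamma$-orbit in $X$ is one $\Gamma'$-orbit. A cover of a cover is a cover.

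Fix a primitive complex $p$th root of unity $\zeta$, and let $V$ be the dual space of $M$. We identify $x\in M$ with the character $v\mapsto\zeta^{v(x)}$ of $V$. Call $(\Gamma,M,X)$ {\it regular} if $V$ is a central subgroup of a $p$-group $W$, and the action of $\Gamma$ on $V$ extends to $W$ in such a way that $\Gamma_x$ acts regularly on $\irr{W\mid x}$ for all $x\in X$. If all the stabilizers $\Gamma_x$ are trivial, then the system is regular, with $W=V$.

\begin{lemma}\label{afford}
Let $H\le\GL(M)$ be irreducible, and suppose that $(H,M,M^\#)$ is covered by a regular system $(\Gamma,M',X')$ with $\Gamma\ne1$. Then $G=W\rtimes\Gamma$ has a normal subgroup $N$ such that $(G,N)$ is a Camina pair affording $(H,M)$.
\end{lemma}

\begin{proof}
Let $V\le W$ be the dual of $M'$, and let $N\le V$ be the annihilator of the kernel of $M'\to M$. Then $\irr N=M$, and $M'\to M$ is restriction of characters. The kernel of $G\to H$ is $C_G(N)$. It is a $p$-group, and it equals $\Op G$ because $\Op H=1$.

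Let $\lambda\in M^\#$. The characters of $V$ over $\lambda$ lie in $X'$ and form one $\Gamma_\lambda$-orbit. By regularity, $\Gamma_\lambda$ acts regularly on $\irr{W\mid\lambda}$. Hence all members of this set induce the same irreducible character of $G$, and Lemma \ref{chars} applies.
\end{proof}

We now build covers with smaller stabilizers. An {\it affine $\Gamma$-space} is an affine space $\C$ over $k$ on which $\Gamma$ acts by affine maps. Its translations form a $k\Gamma$-module $C$. After choosing an origin, $g$ acts as $u\mapsto gu+\pi(g)$, where $\pi(gh)=\pi(g)+g\pi(h)$. Given a surjection of $k\Gamma$-modules $\eps:E\to C$, put
$$
\Gamma(\eps)=\{(e,g)\in E\rtimes\Gamma\mid \eps(e)=\pi(g)\}.
$$
This subgroup maps onto $\Gamma$ with kernel $\ker\eps$. We will use the following observation twice.

\begin{lemma}\label{quot}
Let $\Delta\le\Gamma$, and let $K$ be a $\Delta$-submodule of $E$ with $K\cap\ker\eps=0$. Let the preimage $\Delta'$ of $\Delta$ in $\Gamma(\eps)$ act on $E/K$ by $(e,g)u=gu+e$. If $\Delta$ is transitive on $\C/\eps(K)$, then $\Delta'$ is transitive on $E/K$, and each point stabilizer in $\Delta'$ maps isomorphically onto a point stabilizer in $\Delta$.
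\end{lemma}

\begin{proof}
The normal subgroup $\ker\eps$ acts freely on $E/K$, and $\eps$ identifies its set of orbits with the $\Delta$-set $\C/\eps(K)$.
\end{proof}

Let $(\Gamma,M,X)$ be a system. A {\it pencil} from a $k\Gamma$-module $E$ to a $k\Gamma$-module $Y$ is a family of linear maps $\beta_x:E\to Y$, depending linearly on $x\in M$, with $\beta_{gx}(ge)=g\beta_x(e)$ for all $g\in\Gamma$.

\begin{lemma}\label{pencil}
Let $(\Gamma,M,X)$, $\C$ and $\eps:E\to C$ be as above, and let $\beta$ be a pencil from $E$ to $Y$. For each $x\in X$, assume that $\beta_x$ is surjective, that $\eps$ is injective on $\ker\beta_x$, and that $\Gamma_x$ is transitive on $\C/D_x$, where $D_x=\eps(\ker\beta_x)$. Then $(\Gamma,M,X)$ is covered by a system $(\Gamma(\eps),M\oplus Y,X\times Y)$, in which the stabilizer of $(x,y)$ maps isomorphically onto the stabilizer in $\Gamma_x$ of a point of $\C/D_x$.
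\end{lemma}

\begin{proof}
The rule $(e,g)(x,y)=(gx,\,gy+\beta_{gx}(e))$ defines a linear action of $E\rtimes\Gamma$ on $M\oplus Y$. For $x\in X$, the map $\beta_x$ identifies $E/\ker\beta_x$ with $\{x\}\times Y$, and $E\rtimes \Gamma_x$ then acts by $u\mapsto gu+e$. Apply Lemma \ref{quot} with $\Delta=\Gamma_x$ and $K=\ker\beta_x$.
\end{proof}

There is always a supply of invertible pencils. Choose an additive isomorphism $\iota$ from $M$ to a finite field $F$. Let $E$ be the space of functions $f:\Gamma\to F^m$, with $(gf)(h)=f(g^{-1}h)$, and set
\begin{equation}\label{invertible}
(\beta_xf)(h)=\iota(h^{-1}x)f(h).
\end{equation}
Then $\beta$ is a pencil from $E$ to $E$, and $\beta_x$ is invertible for $x\ne0$. The module $E$ is free, so for large $m$ it maps onto any given $C$, with nonzero kernel.

\begin{lemma}\label{cyclic}
Let $H\le\GL(M)$, and let $H_1$ be a normal subgroup such that $H/H_1$ is a cyclic $p$-group, possibly trivial. Suppose $H=H_1H_x$ for all $x\in M^\#$. Then $(H,M,M^\#)$ is covered by a system $(\Gamma,M',X')$ such that $\Gamma\to H$ has nontrivial kernel, and the stabilizer of a point of $X'$ over $x$ maps isomorphically onto $H_x\cap H_1$.
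\end{lemma}

\begin{proof}
Put $P=H/H_1$, and let $R$ be the set of elements of augmentation $1$ in $kP$. This is both an affine space and an abelian group of exponent $|P|$. A cyclic subgroup of maximal order in an abelian $p$-group is a direct factor, so $R=P\times R_0$ for some $R_0$.

Let $R_0$ act trivially on $M$, so that $(H\times R_0,M,M^\#)$ covers $(H,M,M^\#)$. Multiplication makes $R$ an affine $(H\times R_0)$-space. The subgroup $H_x\times R_0$ is transitive on it, and every point has stabilizer $H_x\cap H_1$. Now apply Lemma \ref{pencil} with $\C=R$ and the pencil (\ref{invertible}), for which $D_x=0$.
\end{proof}

\section{Theorem \ref{one}}

Here we apply the construction to spaces of binary forms. We allow field automorphisms, as they will be needed later.

\begin{theorem}\label{sl2}
Let $q$ be a power of $p$, let $\Phi$ be a $p$-group of automorphisms of $\F_q$, and let $H=\SL_2(q)\rtimes\Phi$ act naturally on $M=\F_q^2$. Then $(H,M)$ is afforded by a Camina pair $(G,N)$, and $G$ has a Gagola character.
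\end{theorem}

\begin{proof}
Write $S=\SL_2(q)$. As $S$ is transitive on $M^\#$, by Lemmas \ref{chars} and \ref{afford} it suffices to find a cover of $(H,M,M^\#)$ with trivial stabilizers. For $q=2$, use Lemma \ref{cyclic} with $|H_1|=3$. So assume $q\ge3$, and put $d=q^2-q$.

Let $A_i$ be the space of homogeneous polynomials of degree $i$ in $\F_q[T_1,T_2]$. It is a $kH$-module, on which $S$ acts by substitution and $\Phi$ acts on the coefficients. Consider the Dickson invariant
$$
I=\frac{T_1^{q^2}T_2-T_1T_2^{q^2}}{T_1^qT_2-T_1T_2^q}=\sum_{i=0}^qT_1^{(q-1)i}T_2^{(q-1)(q-i)}\in A_d .
$$
The numerator and denominator are $S$-invariant and the coefficients lie in $k$, so $H$ fixes $I$. Since $I(1,0)=1$, we have $I(x)=1$ for all $x\in M^\#$. Define
$$
\C=\{(\mu_1,\mu_2)\in A_{d-1}\times A_{d-1}\mid T_1\mu_2-T_2\mu_1=I\}.
$$
View $\mu=(\mu_1,\mu_2)$ as a formal polynomial map from $M$ to $M$, and let $g\in H$ act by $\mu\mapsto g\circ\mu\circ g^{-1}$. Then $\C$ is a nonempty affine $H$-space. The difference of two of its points has the form $(T_1h,T_2h)$, so its module of translations is $C=A_{d-2}$.

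Fix $x\in M^\#$. Evaluation at $x$ maps $\C$ onto the affine line $\{y\in M\mid \det(x,y)=1\}$, and its fibers are the cosets of $D_x=\{h\in C\mid h(x)=0\}$. The group $S_x$ is regular on that line, so it is regular on $\C/D_x$.

Next take $E=A_1\otimes_{\F_q}A_{d-3}$ and $Y=A_{d-3}$, and define
$$
\eps(l\otimes h)=lh,\qquad \beta_x(l\otimes h)=l(x)h .
$$
Then $\eps:E\to C$ is a surjection of $kH$-modules, and $\beta$ is a pencil with $\beta_x$ surjective for $x\ne0$. If $l_x$ is a nonzero linear form vanishing at $x$, then $\ker\beta_x=l_x\otimes A_{d-3}$. So $\eps$ maps $\ker\beta_x$ isomorphically onto $l_xA_{d-3}=D_x$.

If $\Phi=1$, then Lemma \ref{pencil} now gives a cover with trivial stabilizers. In general, first apply Lemma \ref{cyclic} with $H_1=S$. We obtain a cover $(\Gamma,M',X')$ in which the stabilizer of a point over $x$ maps isomorphically onto $S_x$. Regard $\C$, $\eps$ and $\beta$ as defined for this system, through the maps $\Gamma\to H$ and $M'\to M$, and then apply Lemma \ref{pencil}.
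\end{proof}

Theorem \ref{one} is the case $\Phi=1$. For $q\ge3$ the group obtained is $G=(M\oplus Y)^*\rtimes H(\eps)$, where $*$ denotes the dual space, and $|\Op G|=q^{2q^2-2q-3}$.

\section{Theorem \ref{two}}

Two exceptional cases in characteristic $3$ call for a second construction, in which $W$ is allowed to be nonabelian. It will also be used for $p=2$ in the next section. Its purpose is to discard free summands of an affine space, and it rests on the following interpolation lemma.

\begin{lemma}\label{linear}
Let $\delta:M^\#\to k$ satisfy $\delta(cx)=c\delta(x)$ for all $c\in k^\times$. Then there are a $k$-space $L$ and elements $r_x\in L^*$, $s_x\in L$ and $t_x\in{\rm End}(L)$, each depending linearly on $x\in M$, such that $t_x$ is invertible and $r_x(t_x^{-1}s_x)=\delta(x)$ for all $x\ne0$.
\end{lemma}

\begin{proof}
Identify $M$ with a finite field $F$, and fix a nonzero linear map $\tau:F\to k$. Two nonzero elements have the same $(p-1)$st power exactly when they span the same $k$-line. By interpolation, there is therefore a polynomial $f=\sum_{i=0}^m f_iT^i$ over $F$ with $\tau(xf(x^{p-1}))=\delta(x)$ for all $x\ne0$. Let $L$ have $F$-basis $\ell_0,\dots,\ell_m$, and let $\nu$ be the $F$-linear map with $\nu\ell_i=\ell_{i+1}$ for $i<m$ and $\nu\ell_m=0$. Put
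$$
s_x=x\ell_0,\qquad t_x=x-x^p\nu,\qquad r_x\Big(\sum u_i\ell_i\Big)=\tau\Big(x\sum f_iu_i\Big).
$$
These are $k$-linear in $x$, and $t_x^{-1}s_x=\sum x^{(p-1)i}\ell_i$ for $x\ne0$.
\end{proof}

\begin{lemma}\label{work}
Let $(\Gamma,M,X)$ be a system. Suppose a central subgroup $Z$ of $\Gamma$ acts on $M$ by scalars through an isomorphism $\chi:Z\to k^\times$. Let $\C$ be an affine $\Gamma$-space with module of translations $C$. Assume that for each $x\in X$ there is a $\Gamma_x$-submodule $D_x=D'_x\oplus D''_x$ of $C$ such that
\begin{enumerate}
\item $D'_x$ and $D''_x$ are free $k\Gamma_x$-modules of the same rank;
\item $Z$ acts trivially on $D'_x$ and through $\chi^{-1}$ on $D''_x$;
\item $\Gamma_x$ acts regularly on $\C/D_x$.
\end{enumerate}
Then $(\Gamma,M,X)$ is covered by a regular system.
\end{lemma}

\begin{proof}
Take a free module $E$ with the pencil $\beta$ of (\ref{invertible}) and a surjection $\eps:E\to C$. We will show that the cover $(\Gamma(\eps),M,X)$ is regular.

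Let $y$ run over a set of representatives for the $\Gamma$-orbits on $X$. Choose $k\Gamma_y$-bases of $D'_y$ and $D''_y$. As $Z$ is a $p'$-group, we may lift them to elements $e_{y,j}$ and $e'_{y,j}$ of $E$ on which $Z$ acts trivially and through $\chi^{-1}$, respectively. These elements freely generate a $k\Gamma_y$-submodule $K_y$ that $\eps$ maps isomorphically onto $D_y$. Put $\alpha_{y,j}=\beta_y(e_{y,j})$ and $\alpha'_{y,j}=\beta_y(e'_{y,j})$. Since $z\beta_y(e)=\chi(z)\beta_y(ze)$ for $z\in Z$, we have
$$
z\alpha_{y,j}=\chi(z)\alpha_{y,j}\qquad\text{and}\qquad z\alpha'_{y,j}=\alpha'_{y,j}.
$$
Define $\delta_y(cy)=c$ for $c\in k^\times$, and $\delta_y=0$ off the line $ky$. Let $L_y$, $r^y$, $s^y$ and $t^y$ be given by Lemma \ref{linear} for $\delta_y$.

For each triple $i=(y,j,g)$ with $g\in\Gamma$, let $L_i$ be a copy of $L_y$. Put $\alpha_i=g\alpha_{y,j}$ and $\alpha'_i=g\alpha'_{y,j}$, and let $r_{i,x}$, $s_{i,x}$, $t_{i,x}$ and $\delta_i(x)$ be the values of $r^y$, $s^y$, $t^y$ and $\delta_y$ at $g^{-1}x$. Form the module
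$$
A=E^*\oplus\bigoplus_i(L_i\oplus L_i^*),
$$
where $\Gamma$ acts on $E^*$ as usual and permutes the other summands by left multiplication on the index $g$. For $\xi=(a,(u_i),(w_i))$ and $\xi'=(a',(u'_i),(w'_i))$ in $A$, set
$$
b_x(\xi,\xi')=\sum_i\Big(w'_i\big(t_{i,x}u_i-a(\alpha_i)s_{i,x}\big)+r_{i,x}(u_i)\,a'(\alpha'_i)\Big).
$$
This is linear in each of $x$, $\xi$ and $\xi'$, and $b_{gx}(g\xi,g\xi')=b_x(\xi,\xi')$.

We compute the radical $R_x$ of the alternating form $b_x(\xi,\xi')-b_x(\xi',\xi)$ for $x\ne0$. The terms involving $w'_i$ and $u'_i$ show that an element $\xi$ of $R_x$ satisfies
$$
u_i=a(\alpha_i)\,t_{i,x}^{-1}s_{i,x}\qquad\text{and}\qquad w_i=-a(\alpha'_i)\,r_{i,x}\circ t_{i,x}^{-1}.
$$
After substituting these values, the remaining condition is that
\begin{equation}\label{form}
\sum_i\delta_i(x)\big(a(\alpha_i)a'(\alpha'_i)-a'(\alpha_i)a(\alpha'_i)\big)=0\quad\text{for all } a'\in E^*.
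\end{equation}
Let $x=y$ be one of the representatives. Each orbit is closed under $k^\times$, so the only indices with $\delta_i(y)\ne0$ are $i=(y,j,gz)$ with $g\in\Gamma_y$ and $z\in Z$. For these, $\delta_i(y)=\chi(z)^{-1}$, $\alpha_i=\chi(z)g\alpha_{y,j}$ and $\alpha'_i=g\alpha'_{y,j}$. Hence the sum in (\ref{form}) equals
$$
(p-1)\sum_j\sum_{g\in\Gamma_y}\big(a(g\alpha_{y,j})a'(g\alpha'_{y,j})-a'(g\alpha_{y,j})a(g\alpha'_{y,j})\big).
$$
The vectors $g\alpha_{y,j}$ and $g\alpha'_{y,j}$ form a basis of $\beta_y(K_y)$. It follows that $\xi\mapsto a$ is an isomorphism from $R_y$ onto the annihilator of $\beta_y(K_y)$ in $E^*$.

Now let $V=M^*$, and let $b(\xi,\xi')\in V$ be the functional $x\mapsto b_x(\xi,\xi')$. Give $W=V\times A$ the multiplication
$$
(v,\xi)(v',\xi')=(v+v'+b(\xi,\xi'),\,\xi+\xi').
$$
Then $W$ is a $p$-group and $V$ is central. Let $\Gamma$ act on both coordinates. Let $e\in E$ act by adding to $v$ the functional $x\mapsto a(\beta_x(e))$, where $a$ is the $E^*$-component of $\xi$. These rules give an action of $E\rtimes\Gamma$, and so of $\Gamma(\eps)$, by automorphisms of $W$.

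The group $W/\ker y$ has derived subgroup of order at most $p$, and the preimage of its center is $V\times R_y$. Thus $\irr{W\mid y}$ is in natural bijection with the set $\Lambda$ of linear characters of $V\times R_y$ extending $y$, and $|\Lambda|=|R_y|=|E:K_y|$. An element $e\in E$ multiplies each member of $\Lambda$ by the character $(v,\xi)\mapsto\zeta^{-a(\beta_y(e))}$. By our description of $R_y$, this character is trivial exactly when $e\in K_y$. So $E/K_y$ acts regularly on $\Lambda$.

Both $E$ and $K_y$ are free over $k\Gamma_y$, so $E/K_y$ is projective and $H^1(\Gamma_y,E/K_y)=0$. Therefore $\Gamma_y$ fixes a point of $\Lambda$, and $\Lambda$ is isomorphic to $E/K_y$ with the action $(e,g)u=gu+e$ of $E\rtimes\Gamma_y$. By Lemma \ref{quot} and (3), the stabilizer of $y$ in $\Gamma(\eps)$ acts regularly on $\Lambda$, as required.
\end{proof}

The affine spaces to which we apply Lemma \ref{work} arise as follows.

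\begin{lemma}\label{TI}
Let $S$ be normal in $H$, and let $U$ be an elementary abelian Sylow $p$-subgroup of $S$ whose distinct conjugates intersect trivially. Suppose $N_H(U)=U\rtimes T$. Then there is an affine $H$-space $\C$ of dimension $|H:N_H(U)|\dim U$, on which $T\cap Z(H)$ acts trivially, with this property: for each conjugate $U_1$ of $U$, there is a free $kU_1$-submodule $D$ of $C$ such that $U_1$ is regular on $\C/D$.
\end{lemma}

\begin{proof}
Consider the natural map $H/T\to H/N_H(U)$. The group $hUh^{-1}$ acts regularly on the fiber over $hN_H(U)$, and makes it an affine space. Let $\C$ be the product of the fibers. This is an affine $H$-space on which $T\cap Z(H)$ acts trivially, and $C$ is the direct sum of the conjugates of $U$. If $U_2\ne U_1$ is another conjugate, then $U_1\cap N_H(U_2)=U_1\cap U_2=1$. So $U_1$ permutes the summands other than $U_1$ freely, and we take $D$ to be their sum.
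\end{proof}

We now quote a classification. Suppose that $|M|=p^n$ and that all orbits of $H\le\GL(M)$ on $M^\#$ have the same size. Corollary 2 of \cite{LPS}, which includes the results of \cite{GLPST}, together with Hering's list of the transitive groups (Appendix 1 of \cite{liebeck}), shows that one of the following holds:
\begin{enumerate}
\item[(i)] $H\le\GaL_1(p^n)$, or $n=2$;
\item[(ii)] $H$ is semiregular on $M^\#$, or $p$ is odd and $|H|=4(p^{n/2}-1)$;
\item[(iii)] $H$ has a normal subgroup $\SL_a(q)$ with $a\ge2$, ${\rm Sp}_{2a}(q)$, or $G_2(q)'$ with $q$ even, and $M$ is its natural module;
\item[(iv)] $p^n=2^4$ and $H$ is $A_6$ or $A_7$, or $p^n=3^6$ and $H=\SL_2(13)$;
\item[(v)] $p^n=q^2$ with $q\in\{9,169\}$, and $\SL_2(5)\trianglelefteq H\le\GaL_2(q)$;
\item[(vi)] $p^n=3^4$, and $H$ is solvable or has a normal extraspecial subgroup of order $32$.
\end{enumerate}

\begin{lemma}\label{list}
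Let $H\le \GL(M)$ have order divisible by $p$, and suppose that $H_x$ is a Sylow $p$-subgroup for all $x\in M^\#$. Then, up to conjugacy in $\GL(M)$, one of the following holds:
\begin{enumerate}
\item[(a)] $H\le\GaL_1(p^n)$;
\item[(b)] $H=\SL_2(q)\rtimes\Phi$ as in Theorem \ref{sl2};
\item[(c)] $p=3$ and $|H|_3=3$, and either $\SL_2(5)\trianglelefteq H\le \GaL_2(9)$ with $|M|=3^4$, or $H=\SL_2(13)$ with $|M|=3^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits on $M^\#$ have equal size, so the list above applies. Note that $\Op H=1$, since $\Op H$ lies in every $H_x$, and that $p'$-subgroups of $H$ are semiregular on $M^\#$. The groups in (ii) are excluded because $p$ divides $|H|$. The groups $A_6$ and $A_7$ are excluded by (C1), as are the groups in (iii) other than those over $\SL_2(q)={\rm Sp}_2(q)$. If $n=2$, then two Sylow $p$-subgroups of $H$ generate $\SL_2(p)$.

Suppose that $S=\SL_2(q)$ is normal in $H$ and $M=\F_q^2$. Then $H=SH_x$, so $H/S$ is a $p$-subgroup of $\GaL_2(q)/S\cong\F_q^\times\rtimes{\rm Aut}(\F_q)$. Sylow's theorem gives (b). In case (v), $|H|$ divides $240(q-1)$, so $q=9$ and (c) holds. The group $\SL_2(13)$ also satisfies (c).

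It remains to exclude (vi). An extraspecial group of order $32$ is not semiregular, so assume $H$ is solvable. Its Fitting subgroup $F$ is semiregular, has order dividing $80$, and admits a Sylow $3$-subgroup of $H$ faithfully. Thus $F$ is $Q_8$ or $Q_8\times C_5$. Since $H/F$ embeds in $S_3\times C_4$, the group $H$ has exactly four Sylow $3$-subgroups. Their nonzero fixed vectors partition $M^\#$, so $4(3^f-1)=80$ for some integer $f$, which is absurd.
\end{proof}

We can now prove a result that contains Theorem \ref{two}.

\begin{theorem}\label{sylow}
Let $H\le\GL(M)$ be irreducible, and suppose that $H_x$ is a Sylow $p$-subgroup of $H$ for all $x\in M^\#$. Then $(H,M)$ is afforded by a Camina pair $(G,N)$ with $p$ dividing $|G:N|$.
\end{theorem}

\begin{proof}
If $p$ does not divide $|H|$, or if $H\le\GaL_1(p^n)$, then $H$ has a normal $p$-complement $H_1$ with $H/H_1$ cyclic. Lemma \ref{cyclic} gives a cover with trivial stabilizers, and Lemma \ref{afford} applies. Case (b) of Lemma \ref{list} is Theorem \ref{sl2}. So we may assume that we are in case (c).

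An involution of $H$ fixes no nonzero vector, so $H$ contains $Z=\langle-1\rangle$. Apply Lemma \ref{TI} with $S=H$, with $U$ of order $3$, and with $T$ a $3$-complement in $N_H(U)$. We get an affine space $\C_0$ on which $Z$ acts trivially. Its dimension $n_0$ is the number of Sylow $3$-subgroups, so $n_0\equiv1\pmod 3$.

For each prime $r\ne3$ dividing $|H|$, let $Q_r$ be the product of $Z$ with a Sylow $r$-subgroup. The permutation module on $H/Q_r$ is projective, and $Z$ acts trivially on it. The dimensions of these modules have greatest common divisor $3$. Hence some direct sum $C_1$ of copies of them satisfies $n_0-1+\dim C_1=m|H|/2$ for an integer $m$. Let $C_2$ be the sum of $m$ copies of the summand of $kH$ on which $Z$ acts through its nontrivial character. This module is projective of dimension $m|H|/2$.

Put $\C=\C_0\times C_1\times C_2$. For $x\in M^\#$, let $D$ be the submodule that Lemma \ref{TI} provides for $U_1=H_x$. It has dimension $n_0-1$. Then $D'_x=D\oplus C_1$ and $D''_x=C_2$ satisfy the hypotheses of Lemma \ref{work}, and Lemma \ref{afford} completes the proof.
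\end{proof}

If $H$ is transitive on $M^\#$, then $|H:H_x|$ is prime to $p$, so (C1) says that $H_x$ is a Sylow $p$-subgroup. Theorem \ref{two} therefore follows from Theorem \ref{sylow} and Lemma \ref{chars}.

\section{Theorem \ref{three}}

We treat odd primes first. The condition in Theorem \ref{three}(a) is sufficient by Theorem \ref{sylow}. The next lemma shows that it is necessary.

\begin{lemma}\label{odd}
Suppose that $p$ is odd, that $|H|$ is even, and that the Camina pair $(G,N)$ affords $(H,M)$. Then $H_\lambda$ is a Sylow $p$-subgroup of $H$ for all $\lambda\in M^\#$.
\end{lemma}

\begin{proof}
Put $K=\Op G$, and let $z\in G$ be an involution. By (C1), $z$ acts as $-1$ on $M$, so $zK$ is central in $G/K$. Fix $\lambda\in M^\#$, let $T=G_\lambda$, and let $\theta$ be the unique character in $\irr{T\mid\lambda}$. Then $z$ normalizes the $p$-group $T$. Both $\theta^z$ and $\overline\theta$ lie over $\overline\lambda\ne\lambda$, so $\theta^z=\overline\theta\ne\theta$. Hence $\theta$ induces a real irreducible character $\psi$ of $B=T\langle z\rangle$, and $\psi$ vanishes off $N$. By the Frobenius--Schur theorem,
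$$
\sum_{g\in B}\psi(g^2)=\pm|B|=\pm2|T|.
$$

Only elements with $g^2\in N$ contribute to the sum. Those in $T$ lie in $N$, and their total contribution is $\sum_{n\in N}\psi(n)=0$. If $g\notin T$ and $g^2\in N$, then $g$ inverts $\lambda$ and centralizes $g^2$, so $\lambda(g^2)=1$ and $\psi(g^2)=2\theta(1)$. The involutions of $B/N$ are all conjugate to $zN$, so there are $|T|/|C_{T/N}(z)|$ such elements $g$. We deduce that
$$
\theta(1)=|C_{T/N}(z)|=|C_{K/N}(z)|\,|T:K|,
$$
where the second equality holds because $z$ acts coprimely and centralizes $T/K$. On the other hand, $\theta(1)^2=|K:N||T:K|$ by Lemma \ref{chars}. Thus
$$
|H_\lambda|=|T:K|=|K:N|/|C_{K/N}(z)|^2,
$$
which does not depend on $\lambda$. A Sylow $p$-subgroup of $H$ fixes some nonzero vector, so the result follows.
\end{proof}

For $p=2$, the conditions in Theorem \ref{three}(b) are necessary by Lemma \ref{chars} and Theorem 1.3 of \cite{nonsolv}. To prove the converse, we need to know the stabilizers. The first step below is well known; compare Corollary 1.4 of \cite{nonsolv}.

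\begin{lemma}\label{even}
Let $p=2$, and let $H\le\GL(M)$ be irreducible and satisfy {\rm (C1)} and {\rm (C2)}. Suppose that its solvable residual is $S=\SL_2(q)$, where $q=2^e\ge4$, and that $S$ is not transitive on $M^\#$. Then:
\begin{enumerate}
\item $e$ is even, and each $S_x$ with $x\in M^\#$ is trivial or a Sylow $2$-subgroup of $S$;
\item a Sylow $2$-subgroup $U$ of $S$ has a complement in $N_H(U)$;
\item $H$ has a subgroup $H_1$ of index at most $2$ such that $H=H_1H_x$ and $H_x\cap H_1=S_x$ for all $x\in M^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over an algebraic closure of $k$, each irreducible $S$-module is a tensor product of Frobenius twists of the natural module. An element of order $3$ has a nonzero fixed vector on such a product unless there is exactly one factor. By (C1) and Clifford's theorem, $M$ is therefore a direct sum of natural modules for $S$. Write $M=M_0\oplus M_0$, where $M_0$ is an $\F_q$-space and $S$ acts by $2\times2$ matrices. By hypothesis $\dim M_0\ge2$.

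The centralizer of $S$ in $\GL(M)$ is $\GL(M_0)$, and every automorphism of $S$ is the product of an inner and a field automorphism. So $H=S\rtimes J$, where $J$ is a solvable group of semilinear maps of $M_0$. If $U$ is the upper unitriangular subgroup of $S$, then the product of $J$ with the diagonal subgroup complements $U$ in $N_H(U)$. This proves (2). From now on, lines, planes and exterior squares are taken over $\F_q$.

Let $x=(a,b)\in M^\#$. If $a$ and $b$ span a line $\ell$, then the $S$-orbit of $x$ is $(\ell\oplus\ell)^\#$. In this case $|S_x|=q$ and $H_xS=SJ_\ell$. If $a$ and $b$ are independent, then the $S$-orbit of $x$ is determined by $w=a\wedge b$. In this case $S_x=1$ and $H_xS=SJ_w$. By (C1), all the groups $J_\ell$ and $J_w$ are $2$-groups.

Let $P$ be a Sylow $2$-subgroup of $J$. It stabilizes a line and a plane $\Pi$, and it fixes a nonzero $w_0\in\bigwedge^2\Pi$. Thus both $q|P|$ and $|P|$ occur as orders of stabilizers $H_x$. By (C2), $q$ is a square, which proves (1). Also by (C2), every $J_\ell$ and $J_w$ has index a square in a Sylow $2$-subgroup of $J$. In particular:
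\begin{enumerate}
\item[$(*)$] if $J_\ell$ or $J_w$ has order at least $|P|/2$, then it is a Sylow $2$-subgroup of $J$.
\end{enumerate}
It is now enough to show that $|P|\le2$. For then $J$ has a normal $2$-complement $J_1$, and $H_1=SJ_1$ satisfies (3) by $(*)$.

Let $J_0=J\cap\GL(M_0)=C_H(S)$. If a prime $r$ divided both $q-1$ and $|J_0|$, then $S\times J_0$ would contain $C_r\times C_r$, contrary to (C1). So an element of $J_0$ that stabilizes a plane acts trivially on its exterior square. Hence the stabilizer in $J_0$ of any plane is a $2$-group. Since $J/J_0$ is cyclic, $P$ is the only Sylow $2$-subgroup of the stabilizer of $\Pi$ in $J$.

We claim that $P\le J_0$. Otherwise some $c\in\F_q^\times$ has a stabilizer of index $2$ in $P$. By $(*)$, $J_{cw_0}$ is a Sylow $2$-subgroup of $J$. It stabilizes $\Pi$, so it equals $P$, although $P$ moves $cw_0$. This proves the claim. All $2$-subgroups of $J$ thus lie in $J_0$, and $J_{a\wedge b}$ is the stabilizer in $J_0$ of the plane $\langle a,b\rangle$.

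As $J_0$ is normal in $H$, its Fitting subgroup $F$ has odd order. By (C1), $F$ is semiregular on $M_0^\#$, so it is cyclic. Since $J_0$ is solvable, $J_0/F$ embeds in ${\rm Aut}(F)$. So $P$ is abelian and acts faithfully on $F$. After extending scalars, $M_0$ is a sum of eigenspaces for faithful linear characters of $F$, and $P$ permutes these freely. Therefore $M_0$ is a free $\F_qP$-module, say of rank $m$.

Suppose that $|P|\ge4$. Take $P_0$ of index $2$ in $P$ and $t\in P\setminus P_0$, and put $M_1=C_{M_0}(P_0)$. Then $\dim M_1=2m$ and $\dim(t-1)M_1=m$. Every Sylow $2$-subgroup containing $P_0$ is abelian, and so stabilizes $M_1$.

Choose a nonzero $P$-fixed vector $a$, and put $\ell=\langle a\rangle$, so that $J_\ell=P$. Choose a nontrivial homomorphism $\eta$ from $P_0$ to the additive group of $\F_q$. Since $H^1(P_0,M_0)=0$, there is $b\in M_0$ with $gb-b=\eta(g)a$ for all $g\in P_0$. For each $u\in M_1$, the plane $\Pi_u=\langle a,b+u\rangle$ is $P_0$-invariant and meets $M_1$ in $\ell$. By $(*)$, its stabilizer in $J_0$ is a Sylow $2$-subgroup. This subgroup stabilizes $\Pi_u\cap M_1=\ell$, so it is $P$. Hence $(t-1)(b+u)\in\ell$ for all $u\in M_1$. It follows that $(t-1)M_1\subseteq\ell$, and $m=1$.

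Now $M_1$ is a plane, and its stabilizer in $J_0$ is $P$. Let $\ell'$ be a line in $M_1$ that $t$ moves. By $(*)$, $J_{\ell'}$ is a Sylow $2$-subgroup containing $P_0$. It therefore stabilizes $M_1$ and equals $P$. This contradicts the choice of $\ell'$, so $|P|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Only the sufficiency in (b) remains. Let $S=\SL_2(q)$ be the solvable residual, where $q=2^e$. If $S$ is transitive on $M^\#$, then Theorem \ref{two} applies. Otherwise, Lemmas \ref{even} and \ref{cyclic} give a cover $(\Gamma,M',X')$ of $(H,M,M^\#)$ in which each stabilizer $\Gamma_x$ is trivial or maps isomorphically onto a Sylow $2$-subgroup of $S$.

Let $\C$ be the affine $H$-space of Lemma \ref{TI}, viewed as an affine $\Gamma$-space. It has dimension $(q+1)e$, and $e$ is even. If $\Gamma_x=1$, put $D_x=C$. If $\Gamma_x\ne1$, let $D_x$ be the submodule given by Lemma \ref{TI}, which has dimension $qe$ and so is free of rank $e$. In both cases $\Gamma_x$ is regular on $\C/D_x$, and $D_x$ is the sum of two free $k\Gamma_x$-modules of the same rank. Lemma \ref{work} applies with $Z=1$, and Lemma \ref{afford} produces the Camina pair.
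\end{proof}

\begin{corollary}\label{last}
Let $p$ be a prime.
\begin{enumerate}
\item Each of the groups $\SL_2(p^e)$, $\SL_2(5)$ and $\SL_2(13)$ for $p=3$, and $\SL_2(5)$ for $p\ge7$, is isomorphic to $G/\Op G$ for some Camina pair $(G,N)$ with $N$ a $p$-group and $p$ dividing $|G:N|$.
\item If $(G,N)$ is a Camina pair with $N$ a $p$-group, and $G$ is neither solvable nor $p$-closed, then $G$ is not $p$-solvable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we use Theorems \ref{one} and \ref{sylow}. The group $\SL_2(13)$ is transitive on the nonzero vectors of $\F_3^6$, with stabilizers of order $3$. The ten Sylow $3$-subgroups of $\SL_2(5)\le\SL_2(9)$ fix the ten lines of $\F_9^2$ pointwise, one each, so here too every stabilizer has order $3$. For $p\ge7$, the $p'$-group $\SL_2(5)$ has an irreducible module in characteristic $p$ on whose nonzero vectors it is semiregular.

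Part (2) follows from the odd order theorem when $p=2$. When $p$ is odd, Lemma \ref{odd} shows that $G/\Op G$ is one of the nonsolvable groups in Lemma \ref{list}, and none of these is $p$-solvable.
\end{proof}

\end{document}
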